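\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Bel}{\mathcal Bel}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{df}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\begin{document}

\title[Rigidity of germs of covers]{A short proof of the rigidity of germs of covers branched in $ADE$ curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kulikov proved that a germ of a finite morphism of smooth surfaces is rigid if its branch curve has an $ADE$ singularity. We prove this by constructing one vector field, in the same way for all singularity types and without using Arnol'd's classification. Lifting the Euler field then gives Kulikov's correspondence with Belyi functions and shows that these germs are given by quasi-homogeneous polynomials over $\Qb$.
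\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}
We begin with the definitions, which are those of Kulikov \cite{K1}. Let $(V,o)$ be the germ of $\C^2$ at the origin, with coordinates $u,v$. A \emph{curve germ} is a germ of a reduced divisor in $(V,o)$. Families are parametrized by a disk $\D$ with coordinate $\tau$. (Data given over a closed disk are understood to extend to a neighbourhood of it.)

\begin{df}\label{equi}
Let $\mathcal B\subset\mathcal V_0=V\times\D$ be a reduced divisor which cuts out a curve germ $B_\tau$ on each fibre and has $\Sing\mathcal B=\{o\}\times\D$. It is a \emph{strong equisingular deformation} if there are blowups $\sigma_i:\mathcal V_i\to\mathcal V_{i-1}$, $i=1,\dots,n$, along smooth curves in $\Sing\mathcal B_{i-1}$, where $\mathcal B_0=\mathcal B$ and $\mathcal B_i=\sigma_i^{-1}(\mathcal B_{i-1})_{\rm red}$, such that
\begin{itemize}
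\item[$(i)$] every $\Sing\mathcal B_i$, $0\le i\le n$, consists of disjoint sections over $\D$;
\item[$(ii)$] $\mathcal B_n$ has normal crossings.
\end{itemize}
Families of smooth curve germs through $o$ are admitted as well.
\end{df}

Curve germs joined by a finite chain of such deformations have the same \emph{singularity type}. The \emph{$ADE$ types} are the types of the curves
\begin{equation}\label{list}
\begin{gathered}
A_n:\ u^2-v^{n+1}=0\ \ (n\ge0),\qquad D_n:\ v(u^2-v^{n-2})=0\ \ (n\ge4),\\
E_6:\ u^3-v^4=0,\qquad E_7:\ u(u^2-v^3)=0,\qquad E_8:\ u^3-v^5=0.
\end{gathered}
\end{equation}

A \emph{germ of cover} is a finite holomorphic map germ $F:(U,o')\to(V,o)$ with $U$ a smooth surface. Its \emph{branch curve} $B$ is the set of its critical values. Two germs of covers are \emph{equivalent} if they differ by biholomorphisms of the source and target germs.

\begin{df}
A \emph{strong deformation} of germs of covers is a finite holomorphic map $\mathcal F:\mathcal U\to V\times\D$ from a smooth threefold such that $\mathcal F^*d\tau$ has no zeros, each $\mathcal F^{-1}(o,\tau)$ is a single point $o'_\tau$, and the branch divisor $\mathcal B$ is a strong equisingular deformation. Its members are the restrictions $F_\tau:(U_\tau,o'_\tau)\to(V,o)$ to the fibres. A germ of cover is \emph{rigid} if it is equivalent to every germ joined to it by a finite chain of strong deformations.
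\end{df}

Our main purpose is the new proof, given in Section 1, of the following theorem.

\begin{thm}[\cite{K1}]\label{T1}
Every germ of cover whose branch curve has an $ADE$ singularity type is rigid.
\end{thm}

In \cite{K1}, the family $\mathcal B$ is trivialized by long sequences of substitutions in power series, modelled on \cite{Ar} and carried out separately for $A_n$, $D_n$, $E_6$, $E_7$ and $E_8$. The covers are then compared by the Grauert--Remmert theorem. One can shorten this by quoting the classification and deformation theory of simple singularities, but the computations then remain inside the quoted results.

Here we trivialize the family on $\mathcal V_n$, where its equation is locally a monomial, and push the trivializing vector field down one blowup at a time. This works whenever the multiplicity along the centre is at most three, and no other property of $ADE$ curves is needed. The field then lifts to $\mathcal U$. The only tools are Cartan's Theorem B and extension of holomorphic functions across codimension two. That a curve of $ADE$ type has an equation \eqref{list} comes out as a corollary.

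The idea of the descent is taken from Mattei \cite{M}, who described equisingular unfoldings of a plane foliation by the first cohomology of its tangent sheaf on a resolution; see also \cite{GP}. Proposition \ref{down} below is a version for one blowup of the case where this cohomology vanishes, and we prove it directly. The behaviour of $ADE$ curves under blowups (cf.\ \cite[II.8]{B}) and the lifting of vector fields tangent to a discriminant (cf.\ \cite{Ar2}) are classical; their short proofs are included.

The lifting of vector fields also gives the other two theorems of \cite{K1}. Let $\mathcal R_T$ be the set of germs of covers with branch curve of type $T$, and let $\mathcal R$ be the union of these sets over the $ADE$ types. Let $\Bel_2$ (resp., $\Bel_3$) be the set of nonconstant rational functions over $\Qb$ with at most two (resp., exactly three) critical values, taken up to M\"obius transformations of source and target. Put $\Bel=\Bel_2\cup\Bel_3$. We write $G_F$ and $G_f$ for the monodromy groups of $F\in\mathcal R$ and $f\in\Bel$.

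Section 2 shows that every $F\in\mathcal R$ is quasi-homogeneous. Passing to the spaces of $\C^*$-orbits in Section 3, we obtain the next statement without presentations of local fundamental groups.

\begin{thm}[\cite{K1}]\label{T2}
There is a natural map $\beta:\mathcal R\to\Bel$ with the following properties:
\begin{itemize}
\item[(i)] $\deg\beta(F)$ divides $\deg_{o'}F$;
\item[(ii)] there is an induced epimorphism $G_F\to G_{\beta(F)}$;
\item[(iii)] $\beta(\mathcal R_{A_0}\cup\mathcal R_{A_1})=\Bel_2$;
\item[(iv)] every $f\in\Bel_3$ of degree $n$ equals $\beta(F)$ for some $F\in\mathcal R_{D_4}$ of degree $n^2$.
\end{itemize}
\end{thm}

Section 4 sharpens Theorem 3 of \cite{K1}, which has rational functions in place of polynomials.

\begin{thm}\label{T3}
Every $F\in\mathcal R$ is equivalent to a germ $u=P(z,w)$, $v=Q(z,w)$ with quasi-homogeneous $P,Q\in\Qb[z,w]$.
\end{thm}

For $F\in\mathcal R_{D_4}$, and for $\beta(F)\in\Bel_2$, explicit polynomial forms were found in \cite{K2}. They include the covers we use for (iv). Another connection between liftable fields and quasi-homogeneity is studied in \cite{BO}.

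\section{Proof of Theorem \ref{T1}}

Call a curve germ \emph{simple} if it has one of the equations \eqref{list} in some local coordinates.

\begin{claim}\label{three}
After any finite sequence of blowups at singular points, the reduced total transform of a simple germ has only simple singularities. In particular, its multiplicities are at most three.
\end{claim}

\begin{proof}
It suffices to consider one blowup. In the chart $u=xv$ we get:
\[
\begin{array}{l|l|l}
\text{curve}&\text{transform}&\text{singularities}\\ \hline
u^2-v^k,\ \ v(u^2-v^k)&v(x^2-v^{k-2})&2A_1\ (k=2),\ A_3\ (k=3),\ D_k\ (k\ge4)\\
u^3-v^4&v(x^3-v)&A_5\\
u(u^2-v^3)&xv(x^2-v)&D_6\\
u^3-v^5&v(x^3-v^2)&E_7
\end{array}
\]
To recognize $A_3$, $A_5$ and $D_6$, complete the square in $v$. The point of the exceptional curve outside this chart is a smooth point or a node of the transform.
\end{proof}

\begin{claim}\label{H1}
Let $Y$ be the blowup of the polydisk $\Delta=\{|u|,|v|,|\tau|<\varepsilon\}$ along the axis $u=v=0$, and let $E$ be the exceptional divisor. Then $H^1(Y,\mathcal O(E))=0$.
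\end{claim}

\begin{proof}
The two standard charts, with coordinates $(x=u/v,v,\tau)$ and $(y=v/u,u,\tau)$, are Stein. So it is enough to write a section of $\mathcal O(E)$ over their intersection as a sum of sections over the charts. Expand it in a Laurent series $\sum c_{ij}(\tau)x^iv^j$, where $i\in\mathbb Z$ and $j\ge-1$. The terms with $i\ge0$ give a section over the first chart. If $i<0$, then $x^iv^j=y^{j-i}u^j$ with $j-i\ge0$, so the other terms give a section over the second chart.
\end{proof}

We say that a holomorphic vector field $\theta$ \emph{trivializes} a function $h$ if $\theta\tau=1$ and $\theta h=0$. The following is the main step.

\begin{prop}\label{down}
Let $h(u,v,\tau)$ be a holomorphic germ at $0\in\C^3$ vanishing on the axis $u=v=0$, and let $g$ be a reduced equation of its zero set. Assume that $g(u,v,0)$ is reduced and that $g$ has multiplicity $m\le3$ along the axis. Let $\sigma$ be the blowup of the axis. If $h\circ\sigma$ has a trivializing field near each point of $\sigma^{-1}(0)$, then $h$ has one near $0$.
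\end{prop}

\begin{proof}
The vector field
\[
H=\frac gh\,(h_v\partial_u-h_u\partial_v)
\]
is holomorphic and annihilates $h$ and $\tau$. It has no zeros in a punctured neighbourhood of $0$ in the plane $\tau=0$. Indeed, off the curve $g(u,v,0)=0$ the germ $h(u,v,0)$ has no critical points, and at a smooth point of this curve $H$ is a positive integer multiple of $g_v\partial_u-g_u\partial_v\ne0$. Hence the zeros of $H$ in a small polydisk $\Delta$ have codimension at least two.

After shrinking $\Delta$, we can cover $Y=\sigma^{-1}(\Delta)$ by open sets carrying trivializing fields $\theta_i$. Their differences annihilate $h$ and $\tau$. Therefore
\[
\theta_i-\theta_j=\varphi_{ij}H,
\]
where $\varphi_{ij}$ is holomorphic outside $E$ and the zeros of $H$, and so everywhere outside $E$. To find its pole along $E$, apply both sides to $x=u/v$. We have
\[
Hx=\frac g{v^2}\cdot\frac{uh_u+vh_v}{h}.
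\]
In the chart $(x,v,\tau)$, the divisor $E$ is $v=0$ and the second factor is $v\partial_v\log h$. At a general point of $E$ this factor equals the order of $h$ along $E$, which is not zero. Thus $Hx$ has order $m-2\le1$ along $E$, and $\varphi_{ij}=(\theta_ix-\theta_jx)/Hx$ is a cocycle with values in $\mathcal O(E)$.

By Claim \ref{H1}, $\varphi_{ij}=\varphi_i-\varphi_j$ for some sections $\varphi_i$ of $\mathcal O(E)$. The fields $\theta_i-\varphi_iH$ glue to a trivializing field on $Y\setminus E$, that is, on $\Delta$ minus the axis. It extends to $\Delta$ because the axis has codimension two.
\end{proof}

\begin{prop}\label{field}
Let $\mathcal B$ be a strong equisingular deformation with at least one simple member. Then near each point $(o,\tau_0)$ there is a holomorphic vector field $\theta$ with $\theta\tau=1$ which is tangent to $\mathcal B$ and to $\{o\}\times\D$.
\end{prop}

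\begin{proof}
Let $h$ be a reduced equation of $\mathcal B$ near $(o,\tau_0)$. If the members are smooth, replace one of the coordinates $u,v$ by $h$ and take $\theta=\partial_\tau$. Otherwise, consider the blowups of Definition \ref{equi}.

Every fibre of $\mathcal B_{i-1}$ has, at a point of the centre of $\sigma_i$, the same multiplicity as $\mathcal B_{i-1}$ has along the centre. For otherwise the strict transform of $\mathcal B_{i-1}$ would contain the exceptional line over this point, and this line would lie in $\Sing\mathcal B_i$, contrary to $(i)$. It follows that the fibres of $\mathcal B_i$ are the reduced total transforms of the curves $B_\tau$. Applying Claim \ref{three} to the simple member, we see that the multiplicities along all the centres are at most three.

The double curves of $\mathcal B_n$ are sections, and the exceptional divisors are smooth over $\D$. So at any point of $\mathcal V_n$ over $(o,\tau_0)$ there are coordinates $(x,y,\tau)$ in which the pull-back of $h$ is $x^ky^l$, with $k>0$ and $l\ge0$ (a unit factor is absorbed in $x$). It is trivialized by $\partial_\tau$. Now apply Proposition \ref{down} to the pull-backs of $h$ and to $\sigma_n,\dots,\sigma_1$ in turn; at points outside a centre there is nothing to do. We obtain a field $\theta$ trivializing $h$ near $(o,\tau_0)$. Its flow preserves $\mathcal B$, and hence also $\Sing\mathcal B=\{o\}\times\D$.
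\end{proof}

The flow of $\theta$ identifies $B_{\tau_0}$ with the nearby members. Since $\D$ is connected, all members of $\mathcal B$ are simple. Induction along a chain of deformations gives the following result of Arnol'd.

\begin{cor}\label{simple}
Every curve germ of $ADE$ singularity type is simple.
\end{cor}

\begin{claim}\label{lift}
Let $\Phi$ be a finite holomorphic map between complex manifolds of the same dimension. A holomorphic vector field on the target which is tangent to the branch divisor lifts to a holomorphic vector field on the source.
\end{claim}

\begin{proof}
There is a unique lift outside the ramification divisor. Near a general point of that divisor, $\Phi$ has the form $y_1=z_1^e$, $y_j=z_j$ for $j>1$, and the branch divisor is $y_1=0$. The given field is a holomorphic combination of $y_1\partial_{y_1}$ and the $\partial_{y_j}$, $j>1$, which lift to $\frac1ez_1\partial_{z_1}$ and $\partial_{z_j}$. So the lift is holomorphic outside a set of codimension two, and hence everywhere.
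\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\mathcal F$ be a strong deformation with a member branched in a curve of $ADE$ type. It suffices to show that all its members are equivalent, since the argument can then be repeated along a chain. The branch curve of $F_\tau$ is $B_\tau$, so $\mathcal B$ has a simple member by Corollary \ref{simple}.

Fix $\tau_0$, take $\theta$ from Proposition \ref{field}, and lift it by Claim \ref{lift}. The local flows $\Psi_t$ of $\theta$ and $\widetilde\Psi_t$ of its lift satisfy
\[
\mathcal F\circ\widetilde\Psi_t=\Psi_t\circ\mathcal F
\]
for small $t\in\C$. Both increase $\tau$ by $t$. Moreover, $\Psi_t(o,\tau_0)=(o,\tau_0+t)$, and therefore $\widetilde\Psi_t(o'_{\tau_0})=o'_{\tau_0+t}$. Thus they give an equivalence of $F_{\tau_0}$ with $F_{\tau_0+t}$. The equivalence class of $F_\tau$ is locally constant on $\D$, hence constant.
\end{proof}

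\section{Quasi-homogeneity of germs of covers}

Let $F\in\mathcal R$. By Corollary \ref{simple}, we can choose coordinates $u,v$ and coprime positive integers $a,b$ such that
\[
B\subset C=\{uv(u^b-v^a)=0\}.
\]
For $A_0$ and $A_1$, take the equations $u=0$ and $uv=0$, with $a=b=1$. For the other equations \eqref{list} with a factor $u^2-v^{2n}$, substitute $2u-v^n$ for $u$ and take $(a,b)=(n,1)$. In the remaining cases, $u^b-v^a$ is the binomial in \eqref{list}. The curves $B$ and $C$ are invariant under the action $t\cdot(u,v)=(t^au,t^bv)$ of $\C^*$.

\begin{prop}\label{qh}
There are coordinates $z,w$ on $(U,o')$ and positive integers $p,q,k$, with $p,q$ coprime, such that $F=(P,Q)$ is a polynomial map and
\begin{equation}\label{hom}
F(t^pz,t^qw)=t^k\cdot F(z,w),\qquad t\in\C^*.
\end{equation}
\end{prop}

\begin{proof}
Choose a finite representative $F:U\to V$ with $V$ a small bidisk, $U$ connected and $F^{-1}(o)=\{o'\}$. By Claim \ref{lift}, the Euler field $au\partial_u+bv\partial_v$ lifts to $U$. Since $F$ is proper, the lift integrates to automorphisms $\rho_\alpha$ of $U$, $\alpha\in\mathbb R$, covering the action of $e^{i\alpha}$ on $V$. The automorphism $\rho_{2\pi}$ is a covering transformation, so it has a finite order $k$. Then $e^{i\alpha}\mapsto\rho_{k\alpha}$ is an effective action of the circle fixing $o'$.

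By H.~Cartan's linearization lemma, a holomorphic action of a compact group is linear in suitable coordinates at a fixed point. So we may assume that our action is $(z,w)\mapsto(t^pz,t^qw)$, with coprime integers $p,q$. Then \eqref{hom} holds for $|t|=1$. Hence every monomial $z^iw^j$ of $P$ has $pi+qj=ka$, and every monomial of $Q$ has $pi+qj=kb$. As $F$ does not contract the axis $w=0$, one of these monomials is a power of $z$, and so $p>0$. In the same way $q>0$. Thus only finitely many monomials occur, and \eqref{hom} holds for all $t$.
\end{proof}

From now on we regard $F$ as a map $\C^2\to\C^2$. By \eqref{hom}, it is finite of degree $\deg_{o'}F$, it is branched in the affine curve $B$, its monodromy group is $G_F$, and $F^{-1}(0)=\{0\}$. Put $M=\C^2\setminus C$.

\section{Proof of Theorem \ref{T2}}

The functions $r=u^b/v^a$ and $s=z^q/w^p$ map $\C^2\setminus\{0\}$ onto $\PP^1$, and their fibres are the $\C^*$-orbits in the target and in the source. By \eqref{hom}, the rational function $r\circ F$ is invariant. Hence
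\begin{equation}\label{beta}
r\circ F=f\circ s
\end{equation}
for a nonconstant rational function $f$. We put $\beta(F)=f$.

Let $S=\PP^1\setminus\{0,1,\infty\}$. Then $M=r^{-1}(S)$, and $r:M\to S$ is a principal $\C^*$-bundle. The map $r\circ F$ is a submersion on $F^{-1}(M)$, so $f$ has no critical values in $S$. Section 4 shows that an equivariant change of $z,w$ makes the coefficients of $F$, and so those of $f$, algebraic. Therefore $f\in\Bel$.

The class of $f$ does not depend on our choices. Indeed, let $\widehat U$ and $\widehat V$ be the weighted blowups of the origin, that is, the normalized closures of the graphs of $s$ and $r$. By \eqref{beta}, $F$ extends to a finite map $\widehat U\to\widehat V$, which restricts to $f$ on the exceptional curves. The surface $\widehat V$ is obtained from the minimal embedded resolution of $B$ by contracting all exceptional curves but the last; for $A_0$ and $A_1$ it is the blowup of $o$. Thus $f$ is the restriction of the normalized pull-back of $F$ over the last exceptional curve. This is the intrinsic description of Kulikov's map $\beta$ given in \cite[Introduction]{K2}.

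(i) Fix $y\in M$. By \eqref{hom} and \eqref{beta}, the map $s:F^{-1}(y)\to f^{-1}(r(y))$ is surjective, and its fibres are the orbits of the group $\mu_k$ of $k$-th roots of unity. This group acts effectively by covering transformations of the connected unramified cover $F^{-1}(M)\to M$, so it acts freely. Hence $\deg_{o'}F=k\deg f$.

(ii) By \eqref{beta}, $s$ takes the lifts of a loop $\gamma$ in $M$ to the lifts of $r(\gamma)$. So the monodromy of $F$ along $\gamma$ induces, on the set of $\mu_k$-orbits, the monodromy of $f$ along $r(\gamma)$. Both $\pi_1(M)\to\pi_1(\C^2\setminus B)$ and $\pi_1(M)\to\pi_1(S)$ are surjective, and we get an epimorphism $G_F\to G_f$.

(iii) For $A_0$ and $A_1$ the cover $F$ is unramified over $uv\ne0$, so $1$ is not a critical value of $f$ either. Conversely, $\Bel_2$ consists of the functions $s^n$, $n\ge1$. We have $\beta(z^2,w)=s$ and $\beta(z^n,w^n)=s^n$ for $n\ge2$.

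(iv) Let the critical values of $f$ be $0,1,\infty$, and write $f(z/w)=P/Q$ with coprime forms $P,Q$ of degree $n$. The map $F=(P,Q)$ is finite of degree $n^2$ by B\'ezout's theorem. Its Jacobian vanishes exactly on the lines corresponding to the critical points of $f$. Hence its branch curve is $uv(u-v)=0$, which has type $D_4$, and $\beta(F)=f$. \qed

\section{Proof of Theorem \ref{T3}}

Keep the numbers $a,b,p,q,k$ of Section 2 fixed. The polynomial maps satisfying \eqref{hom} form a finite-dimensional vector space. Let $X$ be the subset of those which vanish only at the origin and are unramified over $M$. These maps are finite, and $F$ is one of them. By Chevalley's theorem, $X$ is a constructible set defined over $\mathbb Q$. Let $\Gamma$ be the group of automorphisms of $\C^2$ commuting with $(z,w)\mapsto(t^pz,t^qw)$. Its elements are pairs of quasi-homogeneous polynomials of degrees $p$ and $q$. It is an algebraic group over $\mathbb Q$, acting on $X$ by composition.

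This action has finitely many orbits. Indeed, the maps in $X$ have bounded degree and $\pi_1(M)$ is finitely generated, so they define finitely many isomorphism classes of unramified covers of $M$. Let $\gamma$ be an isomorphism between the covers defined by $F_1,F_2\in X$. By properness and Riemann's extension theorem, $\gamma$ and $\gamma^{-1}$ extend to $\C^2$, and $F_1=F_2\circ\gamma$. The two $\C^*$-actions on the sources lift the same action on $M$, so $\gamma$ is equivariant by the uniqueness of lifts of paths. Thus $\gamma\in\Gamma$.

Remove from $X$ the finitely many orbits which contain a $\Qb$-point. What remains is a constructible set over $\Qb$ without $\Qb$-points, and it is empty by the Nullstellensatz. Hence the orbit of $F$ contains a map with coefficients in $\Qb$. \qed

\end{document}
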